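\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Dm}{|\nabla|}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[A short proof of the trend to equilibrium]{A short proof of the trend to equilibrium for flows with random diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

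\begin{document}

\begin{abstract}
Aryan, Rosenzweig, and Staffilani proved that, with quantifiable probability, periodic active scalar equations with random diffusion have global solutions which approach the uniform distribution exponentially fast in Gevrey norm. We give a short, self-contained proof of their theorem. It consists of one convolution estimate, one inequality for a scalar linear ODE, and a contraction performed once on the whole time axis. No local theory, continuation argument, or loss of Gevrey radius is involved. The proof covers every Fourier-Lebesgue exponent $1\le r\le\infty$ and gives an explicit smallness constant.
\end{abstract}
\maketitle

\section{Introduction}
Following work of Glatt-Holtz and Vicol \cite{GhV} on random damping, Buckmaster, Nahmod, Staffilani, and Widmayer \cite{BNSW} found that a \emph{random diffusion} makes Gevrey solutions of the inviscid SQG equation global with high probability. Rosenzweig and Staffilani \cite{RS} extended this to a wide family of active scalar equations, some of which blow up in the absence of noise. Aryan, Rosenzweig, and Staffilani \cite{ARS} then determined the long-time behavior on the torus: the solutions relax to the uniform distribution at an exponential rate.

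In this note we reprove the theorem of \cite{ARS}. The decay estimate is read off from the same inequality that constructs the solution, and this removes most of the steps of the original argument.

\subsection{The model}
On $\T^d=(\mathbb{R}/2\pi\Z)^d$, consider the It\^o equation
\begin{equation}\label{eq:spde}
\partial_t\theta+\dv(\theta\,\M\nabla\g\ast\theta)=\nu\Dm^s\theta\,\dot W.
\end{equation}
Here $\nu>0$, $W$ is a standard real Brownian motion, $\M$ is a real $d\times d$ matrix, and $\g$ is a distribution such that, for some $\ga,c_\g>0$,
\begin{equation}\label{eq:g}
|\hat\g(k)|\le c_\g|k|^{-\ga}\qquad\text{for all } k\in\Z^d_*\coloneqq\Z^d\setminus\{0\}.
\end{equation}
As in \cite{BNSW,RS,ARS}, equation \eqref{eq:spde} is understood through the unknown $\mu^t=\Gamma^t\theta^t$, where $\Gamma^t\coloneqq e^{-\nu W^t\Dm^s}$. The object of study is the resulting random PDE
\begin{equation}\label{eq:rpde}
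\partial_t\mu=-\dv\Gamma\big(\Gamma^{-1}\mu\,\M\nabla\g\ast\Gamma^{-1}\mu\big)-\frac{\nu^2}{2}\Dm^{2s}\mu,
\end{equation}
which is solved separately for each continuous path $W$.

\subsection{Main result}
For $\al,\be,\nu>0$, put
\[
\phi^t\coloneqq\al+\be t,\qquad \Omega_{\al,\be,\nu}\coloneqq\{\nu W^t\le\phi^t\text{ for all }t\ge0\}.
\]
This event has probability $1-e^{-2\al\be/\nu^2}$ \cite[Proposition 6.8.1]{Res}. For a path in $\Omega_{\al,\be,\nu}$, we call $\mu$ a \emph{solution} on $[0,T]$ if
\begin{equation}\label{eq:class}
\sup_{0\le t\le T}\big\|e^{\phi^t\Dm^s}\mu^t\big\|_{\hat W^{\sigma s,r}}<\infty
\end{equation}
and the Fourier coefficients of $\mu$ are continuous and satisfy \eqref{eq:rpde}, integrated in time. The norm is defined in Section \ref{ssec:not}. A \emph{global solution} is a solution on every $[0,T]$.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $\max(\frac12,\frac{2-\ga}{2})<s\le1$, with $\g$ as in \eqref{eq:g}. Let $1\le r\le\infty$ and $\sigma$ satisfy
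\begin{equation}\label{eq:sigma}
\sigma s>d\Big(1-\frac1r\Big),\qquad \sigma s\ge1-\ga,
\end{equation}
and put $C\coloneqq2^{\sigma s+6}(2\pi)^{-d}c_\g\big\||k|^{-\sigma s}\big\|_{\ell^{r'}(\Z^d_*)}<\infty$. Let $\al,\be,\nu>0$ be such that
\begin{equation}\label{eq:zeta}
\zeta\coloneqq\inf_{k\in\Z^d_*}\Big(\frac{\nu^2}{2}-\be|k|^{-s}-|k|^{-2s}(k\cdot\M k)\re\hat\g(k)\Big)>0.
\end{equation}
Suppose that $(2\pi)^{-d}\int_{\T^d}\mu^0dx=1$ and that, for some $\ep\ge0$,
\begin{equation}\label{eq:small}
C|\M|\,\big\|e^{(\al+\ep)\Dm^s}\mu^0-1\big\|_{\hat W^{\sigma s,r}}<\zeta.
\end{equation}
Then for every path in $\Omega_{\al,\be,\nu}$, equation \eqref{eq:rpde} has exactly one global solution with datum $\mu^0$. It belongs to $C^0([0,\infty);\hat W^{\sigma s,r})$, and for all $t\ge0$,
\begin{equation}\label{eq:decay}
\big\|e^{(\phi^t+\ep)\Dm^s}\mu^t-1\big\|_{\hat W^{\sigma s,r}}\le e^{-\frac{\zeta t}{2}}\big\|e^{(\al+\ep)\Dm^s}\mu^0-1\big\|_{\hat W^{\sigma s,r}}.
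\end{equation}
\end{thm}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{ARS}, where $\ep>0$, $r$ lies below a threshold $r_0$, and $s$ and $\sigma$ are taken sufficiently large. The estimate \eqref{eq:decay} is identical to the one there, including the prefactor $1$. The dependence of $C$ on $c_\g$ is left implicit in \cite{ARS}.
\end{remark}

\begin{remark}
The statement in \cite{ARS} mentions only the space $C^0([0,\infty);\hat W^{\sigma s,r})$. A condition such as \eqref{eq:class} has to be understood, since for $W^t>0$ and a general $\mu^t\in\hat W^{\sigma s,r}$ the expression $\Gamma^{-1}\mu^t$ is not a distribution. The uniqueness proved in \cite[Proposition 2.1]{ARS} is also in a Gevrey class of radius $\phi^t$; see Remark \ref{rem:uniq}.
\end{remark}

The only earlier proof known to us is that of \cite{ARS}. It follows a scheme introduced in \cite{BNSW}, developed in \cite{RS}, and later applied to the primitive equations by Hu, Lin, and Liu \cite{HLL}. A local solution is first built at a low Sobolev index. A second nonlinear estimate, at a high index, and a continuity argument then give decay, provided a still stronger norm is finite. That norm is controlled by giving up some Gevrey radius, which requires a comparison of lifespans at different radii and a final passage to the limit; see \cite[Propositions 2.1 and 3.1, Lemmas 3.2--3.4]{ARS}.

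\subsection{Comments on the proof}
We put the factor $e^{\zeta t/2}$ into the unknown, so that \eqref{eq:decay} says that an $\ell^r$ norm never exceeds its initial value. We then include the time integral of the dissipation in the norm used for the contraction. The linear estimate for this norm holds with constant exactly $1$. At the fixed point, the nonlinear term is smaller than the dissipation, which is already known to be finite, and cancelling the two gives \eqref{eq:decay}.

The ingredients have precedents. Time-dependent Gevrey weights go back to Foias and Temam \cite{FT}. The normalization of the Fourier coefficients, and the removal of $\Gamma$ by subadditivity of $|k|^s$, are from \cite{BNSW}. The Fourier-Lebesgue scale was brought to this problem in \cite{RS}, and the linearization at $1$ and the constant $\zeta$ are from \cite{ARS}. Global contraction for small data is the method of Fujita and Kato \cite{FK}. For the Navier-Stokes equations, Lei and Lin \cite{LL} absorb the nonlinearity into the dissipation in a weighted Fourier $L^1$ norm, and Cannone and Wu \cite{CW} use space-time norms on the Fourier side. Proving uniqueness in an $L^r$ norm in time is in the spirit of Monniaux \cite{Mon}. Our contribution is to combine these devices so that they replace the scheme above. No result from these papers is used in the proof.

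\subsection{Organization of paper}
Section \ref{sec:wp} turns \eqref{eq:rpde} into a system of ODEs and proves that this system has a unique global solution. Section \ref{sec:eq} deduces Theorem \ref{thm:main}.

\subsection{Notation}\label{ssec:not}
Time is written as a superscript. We use $\hat f(k)=\int_{\T^d}f(x)e^{-ik\cdot x}dx$ and $\|f\|_{\hat W^{p,r}}=\||k|^p\hat f(k)\|_{\ell^r}$. The conjugate exponent of $r$ is $r'$, the operator norm of $\M$ is $|\M|$, and $C^0$ stands for bounded continuous functions. From now on,
\[
p\coloneqq\sigma s,\qquad q\coloneqq\max(1,2-\ga),\qquad\text{so that}\qquad q-1\le p\quad\text{and}\quad1\le q<2s\le2.
\]
Sequences are indexed by $\Z^d_*$, weights act on them coordinatewise, and $\|\cdot\|$ is the norm of $\ell^r(\Z^d_*)$. For a time-dependent sequence, $\|\cdot\|_{L^r}$ is the norm of $L^r((0,\infty);\ell^r)$.

\section{Global well-posedness}\label{sec:wp}
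Fix a path in $\Omega_{\al,\be,\nu}$ and a datum of mean $1$. In Fourier variables, \eqref{eq:rpde} reads
\[
\partial_t\hat\mu(k)=-\frac{\nu^2}{2}|k|^{2s}\hat\mu(k)+\frac{1}{(2\pi)^d}\sum_{\substack{j+l=k\\ j\ne0}}(k\cdot\M j)\hat\g(j)\,e^{\nu W^t(|j|^s+|l|^s-|k|^s)}\hat\mu(j)\hat\mu(l).
\]
The right-hand side vanishes for $k=0$, so $\hat\mu^t(0)=(2\pi)^d$ for all $t$. For $k\ne0$, set
\begin{equation}\label{eq:u}
u_k^t\coloneqq e^{\frac{\zeta t}{2}+\phi^t|k|^s}|k|^p\hat\mu^t(k),\qquad\text{so that}\qquad\|u^t\|=e^{\frac{\zeta t}{2}}\big\|e^{\phi^t\Dm^s}\mu^t-1\big\|_{\hat W^{p,r}}.
\end{equation}
Separating the term $l=0$, which is linear, we obtain the equivalent system
\begin{equation}\label{eq:ode}
\dot u_k=-\la_ku_k+N_k^t(u,u),\qquad N_k^t(v,w)\coloneqq\sum_{\substack{j+l=k\\ j,l\ne0}}b_{jl}^t\,v_jw_l,
\end{equation}
where, with $k=j+l$ in the second line,
\begin{align*}
\la_k&\coloneqq\frac{\nu^2}{2}|k|^{2s}-\be|k|^s-(k\cdot\M k)\hat\g(k)-\frac\zeta2,\\
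b_{jl}^t&\coloneqq\frac{(k\cdot\M j)\hat\g(j)}{(2\pi)^d}\,\frac{|k|^p}{|j|^p|l|^p}\,\exp\Big(-\frac{\zeta t}{2}-(\phi^t-\nu W^t)(|j|^s+|l|^s-|k|^s)\Big).
\end{align*}
The exponential is at most $1$, because $\phi^t\ge\nu W^t$ and $|k|^s\le|j|^s+|l|^s$. Hence \eqref{eq:zeta} and \eqref{eq:g} give
\begin{equation}\label{eq:coef}
\re\la_k\ge\om_k\coloneqq\frac\zeta2|k|^{2s},\qquad|b_{jl}^t|\le c\,\frac{|k|^{p+1}|j|^{1-\ga}}{|j|^p|l|^p},\qquad c\coloneqq\frac{c_\g|\M|}{(2\pi)^d}.
\end{equation}
These are the only bounds on the coefficients that we use. The solutions $\mu$ on $[0,T]$ correspond to the solutions $u$ of the integrated form of \eqref{eq:ode} that have continuous coordinates and are bounded in $\ell^r$ on $[0,T]$.

Let $X$ be the Banach space of sequences of continuous functions on $[0,\infty)$ for which
\[
\|v\|_X\coloneqq\max\Big(\sup_{t\ge0}\|v^t\|,\ \|\om^{1/r}v\|_{L^r}\Big)<\infty,
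\]
and put $K\coloneqq2^{p+2}c\,\||k|^{-p}\|_{\ell^{r'}(\Z^d_*)}=C|\M|/16$.

\begin{prop}\label{prop:wp}
\textup{(i)} If $R\coloneqq\|u^0\|$ satisfies $16KR<\zeta$, then \eqref{eq:ode} has a solution $u\in X$ with datum $u^0$ and $\|u\|_X\le2R$.

\textup{(ii)} Two solutions of \eqref{eq:ode} on $[0,T]$ that are bounded in $\ell^r$ and have the same datum coincide.
\end{prop}

\subsection{Linear and bilinear estimates}
We begin with the linear equation.

\begin{lemma}\label{lem:lin}
Let each $f_k$ be measurable and locally bounded, and let $\dot v_k=-\la_kv_k+f_k$. Then for $t\ge0$,
\begin{align}
\|v^t\|^r+\int_0^t\|\om^{1/r}v^\tau\|^rd\tau&\le\|v^0\|^r+\int_0^t\|\om^{1/r-1}f^\tau\|^rd\tau&&\text{if }r<\infty,\label{eq:lin}\\
\|v^t\|&\le\max\big(\|v^0\|,\|\om^{-1}f\|_{L^\infty}\big)&&\text{if }r=\infty.\label{eq:lininf}
\end{align}
In both cases, $\|v\|_X\le\|v^0\|+\|\om^{1/r-1}f\|_{L^r}$.
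\end{lemma}
\begin{proof}
Fix $k$ and put $h=|f_k|/\om_k$. By Duhamel's formula,
\[
|v_k^t|\le y(t)\coloneqq e^{-\om_kt}|v_k^0|+\int_0^t\om_ke^{-\om_k(t-\tau)}h(\tau)\,d\tau.
\]
The right-hand side is a weighted average of $|v_k^0|$ and of values of $h$, which proves \eqref{eq:lininf}. For $r<\infty$, the equation $\dot y=\om_k(h-y)$ and the convexity of $x\mapsto x^r$ give, almost everywhere,
\[
\frac{d}{dt}y^r=\om_k\,ry^{r-1}(h-y)\le\om_k(h^r-y^r).
\]
Integrate in time, use $|v_k|\le y$, and sum over $k$ to get \eqref{eq:lin}.
\end{proof}

The next lemma is our only estimate of the nonlinearity.

\begin{lemma}\label{lem:bil}
For $0\le a\le2$ and $t\ge0$,
\[
\big\||k|^{a-q}N^t(v,w)\big\|\le K\Big(\|v\|\,\big\||k|^aw\big\|+\big\||k|^av\big\|\,\|w\|\Big).
\]
\end{lemma}
\begin{proof}
For $k=j+l$, let $m=\min(|j|,|l|)$ and $n=\max(|j|,|l|)$. Then $|k|\le2n$ and $|j|^{1-\ga}\le n^{q-1}$. Since $0\le p+1-q+a\le p+2$, the bound \eqref{eq:coef} yields
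\[
|k|^{a-q}|b_{jl}^t|\le c\Big(\frac{|k|}{n}\Big)^{p+1-q+a}\frac{n^a}{m^p}\le2^{p+2}c\Big(\frac{|l|^a}{|j|^p}+\frac{|j|^a}{|l|^p}\Big).
\]
Now apply Young's inequality $\ell^1\ast\ell^r\subset\ell^r$ to each of the two terms, followed by H\"older's inequality $\||k|^{-p}v\|_{\ell^1}\le\||k|^{-p}\|_{\ell^{r'}}\|v\|$ and its analogue for $w$.
\end{proof}

The case $a=0$ shows that the series in \eqref{eq:ode} converge absolutely, and that $t\mapsto N_k^t(v^t,w^t)$ is bounded and measurable when $v,w$ are bounded in $\ell^r$ with continuous coordinates. The case $a=2s/r$, together with $|k|^{-2s}\le|k|^{-q}$, gives
\begin{equation}\label{eq:bil}
\|\om^{1/r-1}N^t(v,w)\|\le\frac{2K}{\zeta}\Big(\|v\|\,\|\om^{1/r}w\|+\|\om^{1/r}v\|\,\|w\|\Big).
\end{equation}

\subsection{Contraction mapping argument}
\begin{proof}[Proof of Proposition \ref{prop:wp}]
(i) For $v\in X$, let $\Tc v$ solve the linear equation of Lemma \ref{lem:lin} with datum $u^0$ and forcing $N(v,v)$. By \eqref{eq:bil},
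\[
\|\om^{1/r-1}N(v,w)\|_{L^r}\le\frac{4K}{\zeta}\|v\|_X\|w\|_X.
\]
Put $\delta\coloneqq16KR/\zeta<1$. For $\|v\|_X,\|w\|_X\le2R$, Lemma \ref{lem:lin} and the identity $N(v,v)-N(w,w)=N(v,v-w)+N(v-w,w)$ give
\[
\|\Tc v\|_X\le R+\delta R\le2R,\qquad\|\Tc v-\Tc w\|_X\le\delta\|v-w\|_X.
\]
So $\Tc$ has a fixed point in the closed ball of radius $2R$.

(ii) Let $v,w$ be the two solutions, with $\|v^t\|,\|w^t\|\le B$ on $[0,T]$. For $\eta\ge0$, the sequence $z^t\coloneqq e^{-\eta t}(v^t-w^t)$ satisfies
\[
\dot z_k=-(\la_k+\eta)z_k+f_k,\qquad z^0=0,\qquad f\coloneqq N(v,z)+N(z,w).
\]
Duhamel's formula and Young's inequality in time give $\|z_k\|_{L^r(0,T)}\le(\om_k+\eta)^{-1}\|f_k\|_{L^r(0,T)}$. Lemma \ref{lem:bil} with $a=0$ gives $\||k|^{-q}f^t\|\le4KB\|z^t\|$. Taking the $\ell^r$ norm in $k$ and using Fubini's theorem, we find
\begin{equation}\label{eq:uniq}
\|z\|_{L^r((0,T);\ell^r)}\le4KB\Big(\sup_k\frac{|k|^q}{\om_k+\eta}\Big)\|z\|_{L^r((0,T);\ell^r)}<\infty.
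\end{equation}
Since $q<2s$, the supremum tends to $0$ as $\eta\to\infty$. Thus $z=0$.
\end{proof}

\begin{remark}\label{rem:uniq}
Part (ii) needs no smallness, so uniqueness persists if $\sigma$ in \eqref{eq:class} is lowered to any value allowed by \eqref{eq:sigma}. More generally, its proof applies whenever $\||k|^{-q}N^t(v,w)\|\lesssim\|v\|\|w\|$ for some $q<2s$. This includes the low-regularity classes of \cite[Proposition 2.1]{ARS}, where one takes $q=\sigma s+1$.
\end{remark}

\section{Convergence to equilibrium}\label{sec:eq}
It remains to improve the bound $2R$ to $R$ and to return to $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\ep=0$. By \eqref{eq:u}, the hypothesis \eqref{eq:small} is exactly $16KR<\zeta$. Proposition \ref{prop:wp} therefore gives a unique global solution $\mu$, and the corresponding $u$ satisfies $\|u\|_X\le2R$. By \eqref{eq:bil},
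\[
\|\om^{1/r-1}N^t(u^t,u^t)\|\le\frac{8KR}{\zeta}\|\om^{1/r}u^t\|\le\frac12\|\om^{1/r}u^t\|.
\]
Apply Lemma \ref{lem:lin} with $v=u$ and $f=N(u,u)$. If $r<\infty$, the integral on the right of \eqref{eq:lin} is at most the one on the left, and the latter is finite because $u\in X$. If $r=\infty$, the last display is at most $R$, and we use \eqref{eq:lininf}. In either case,
\[
\|u^t\|\le R=\|u^0\|\qquad\text{for all }t\ge0.
\]
By \eqref{eq:u}, this is \eqref{eq:decay}. Moreover, each $\hat\mu^t(k)$ is bounded and continuous in $t$, and the modes $|k|>n$ contribute at most $e^{-\al n^s}R$ to $\|\mu^t\|_{\hat W^{p,r}}$, uniformly in $t$. Hence $\mu\in C^0([0,\infty);\hat W^{p,r})$.

Now let $\ep>0$. We have $\Omega_{\al,\be,\nu}\subset\Omega_{\al+\ep,\be,\nu}$, and neither $\zeta$ nor $C$ depends on $\al$. The case just proved, with $\al+\ep$ in place of $\al$, gives a global solution in $C^0([0,\infty);\hat W^{p,r})$ that satisfies \eqref{eq:decay}, and hence \eqref{eq:class}. It is unique by Proposition \ref{prop:wp}(ii), applied with $\al$ itself.
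\end{proof}

\begin{remark}
The strict inequality $q<2s$ was used only to let $\eta\to\infty$ in \eqref{eq:uniq}. Existence and \eqref{eq:decay} therefore also hold at the endpoint $s=\max(\frac12,\frac{2-\ga}{2})$. There, \eqref{eq:uniq} with $\eta=0$ gives uniqueness among the solutions with $\sup_t\|u^t\|\le2R$.
\end{remark}

\end{document}
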